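\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[breaklinks]{hyperref}

\allowdisplaybreaks[2]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\fstar}{f^\star}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\Large\bf On the Typical Complexity of Gradient Restart\\ in Nesterov's Accelerated Gradient Method}
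\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient restart is expected to give Nesterov's method the optimal dependence $\sqrt\kappa$ on the condition number, at least for quadratic objectives and typical initial points.
We determine what it typically achieves.
For every $L$-smooth strongly convex quadratic with Hessian $A$ and a Gaussian initial error, we prove that, with high probability, the unmodified method reaches any accuracy polynomial in $1/\kappa$ within $\min\{\kappa,\sqrt{L\tr A^{-1}}\}$ iterations, up to logarithmic factors.
The trace of $A^{-1}$ thus takes the place of its norm, and the rate is nearly optimal whenever $A^{-1}$ has small effective rank.
We also prove that this bound is sharp on Gaussian least squares with an $m\times n$ matrix, where the complexity is $\min\{\kappa,\sqrt{\kappa(m-n)}\}$ up to logarithmic factors.
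If $m/n$ tends to a limit slightly above one, no restart occurs in the first $c\kappa^{5/4}$ iterations, and the method falls behind gradient descent.
All results also hold for function-value restart.
\end{abstract}

\medskip
{\small
\begin{center}
\parbox{0.95\hsize}{{\bf Keywords.}\; Nesterov's accelerated gradient method, gradient restarting, average-case complexity, random initialization, Marchenko--Pastur law}
\end{center}
\begin{center}
\parbox{0.95\hsize}{{\bf MSC Classification.}\; 90C25, 90C20, 65K05, 68Q25, 60B20}
\end{center}}

\section{Introduction}
We study the problem
\begin{equation}
\min_{x\in\R^n} f(x):=\fstar+\tfrac12\ip{A(x-x^\star)}{x-x^\star},
\label{eq:problem}
\end{equation}
where $A$ is symmetric with smallest eigenvalue $\mu>0$ and largest eigenvalue $L$.
Given a step size $s\in(0,1/L]$ and $y_0:=x_0$, Nesterov's accelerated gradient method (NAG)~\cite{nesterov1983,nesterov2004} computes
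\begin{equation}
x_{k+1}:=y_k-s\nabla f(y_k)
\qquad\mbox{and}\qquad
y_{k+1}:=x_{k+1}+\frac{k}{k+3}(x_{k+1}-x_k).
\label{eq:nag}
\end{equation}
We write $\kappa:=1/(s\mu)$, which is the condition number when $s=1/L$.
The gradient and function-value restart rules of O'Donoghue and Cand\`es~\cite{odonoghue2015} monitor the \emph{test quantities}
\begin{equation}
D_k:=\ip{\nabla f(y_k)}{x_{k+1}-x_k}
\qquad\mbox{and}\qquad
D_k^{\rm f}:=f(x_{k+1})-f(x_k),
\label{eq:tests}
\end{equation}
respectively.
As soon as the monitored quantity is positive, the iteration is started afresh from $x_k$.
If it is zero at some $k\ge1$, we allow either decision.
A run between two restarts is called an \emph{epoch}.
We denote by $N_\epsilon$ the total number of gradient evaluations needed to produce an iterate $x$ with
$f(x)-\fstar\le\epsilon\,(f(x_0)-\fstar)$, where $x_0$ is the original initial point.

These rules are popular because they seem to deliver the optimal bound $N_\epsilon=O(\sqrt\kappa\log(1/\epsilon))$ without knowledge of $\mu$.
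The argument for this bound in~\cite[Section~4]{odonoghue2015} concerns problem~\eqref{eq:problem}.
It is heuristic, since it freezes the momentum and keeps only the smallest eigenvalue of $A$.
The linear rate proved by Bao et al.~\cite{bao2024} has complexity of order $\kappa\log(1/\epsilon)$, as for gradient descent.
Recently, Bao, Chen, Li, and Sun~\cite{bao2026} constructed a nonquadratic objective and an initial point for which gradient restart never occurs.
They suggested that such examples are atypical and proposed to study generic initializations.
The quantitative form of their question is open even for quadratics:
\begin{quote}
\noindent\bf
Q1: How many iterations does gradient-restarted NAG need from a random initial point, and for which Hessians is this number close to $\sqrt\kappa$?
\end{quote}
The examples in~\cite{bao2026} rely on an exact cancellation between two oscillations.
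In high dimension, many oscillations with different frequencies may cancel without any tuning, which raises a second question:
\begin{quote}
\noindent\bf
Q2: Can gradient restart fail to occur, and so fail to accelerate, on typical instances of a standard problem?
\end{quote}

\subsection*{Main results}
Throughout, $C$ and $c$ denote positive absolute constants that may change between occurrences, and the constants implicit in $O(\cdot)$ and $\asymp$ are absolute.
Every result below holds for both rules in~\eqref{eq:tests}.
Let $\lambda_1,\ldots,\lambda_n\in[1/\kappa,1]$ be the eigenvalues of $sA$, and define
\begin{equation}
\tau:=\min\Big\{t\ge1\;\Big|\;\sum_{j:\,\lambda_j<1/t}\lambda_j^{-1}\le t^2\Big\}.
\label{eq:tau}
\end{equation}
It is immediate from the definition that
\begin{equation}
\sqrt\kappa\;\le\;\tau\;\le\;\min\Big\{\kappa,\sqrt{\tr (sA)^{-1}}\Big\}.
\label{eq:tau-bounds}
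\end{equation}
We say that the initial error is \emph{Gaussian} if, in some orthonormal eigenbasis of $A$, the coordinates of $x_0-x^\star$ are $\sigma_j\zeta_j$.
Here the $\sigma_j\ge0$ are arbitrary constants, and the $\zeta_j$ are independent normal variables with variance one and $|\E\zeta_j|\le1$.
This covers $x_0\sim N(\bar x,\sigma^2I)$ with $\sigma\ge\norm{\bar x-x^\star}$.
It also covers $x_0=0$ for a linear system or a least-squares problem with a standard Gaussian right-hand side.

Our first theorem answers \textbf{Q1} with an upper bound for every Hessian.

\begin{theorem}
\label{thm:upper}
Let $f$ be given by~\eqref{eq:problem} with $\kappa\ge2$, let $p\ge1$, and put $\epsilon:=\kappa^{-p}$.
If the initial error is Gaussian, then with probability at least $1-\epsilon$,
\begin{equation}
N_\epsilon\le\tau\,\big(C\log(1/\epsilon)\big)^{Cp}.
\label{eq:upper}
\end{equation}
\end{theorem}

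For fixed $p$, the bound is $\tau$ times a power of $\log\kappa$.
By~\eqref{eq:tau-bounds}, it exceeds $\sqrt\kappa$ by at most this power times the square root of the effective rank $\mu\tr A^{-1}$ of $A^{-1}$.
For example, take the discrete Dirichlet Laplacian on a cube with mesh size $h$, so that $\kappa\asymp h^{-2}$ for $s=1/L$.
In one, two, and three space dimensions, $\tau$ has order $h^{-1}$, $h^{-1}\sqrt{\log(1/h)}$, and $h^{-6/5}$, respectively.
The theorem also transfers to a neighborhood of the minimizer of a nonquadratic objective.

\begin{corollary}
\label{cor:local}
Let $f$ be strongly convex with a $(1/s)$-Lipschitz gradient, and twice differentiable at its minimizer $x^\star$.
Define $\kappa$ and $\tau$ from $A:=\nabla^2f(x^\star)$, and let $\kappa\ge2$, $p\ge1$, and $\epsilon:=\kappa^{-p}$.
If $x_0\sim N(x^\star,\sigma^2I)$, then
\[
\liminf_{\sigma\downarrow0}\ \Prob\Big(N_{2\epsilon}\le\tau\big(C\log(1/\epsilon)\big)^{Cp}\Big)\ge1-\epsilon .
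\]
\end{corollary}

The next two theorems concern \emph{Gaussian least squares}, that is,
\begin{equation}
f(x)=\tfrac12\norm{Bx-b}^2,\qquad x_0=0,\qquad \frac1{2\norm{B}^2}\le s\le\frac1{\norm{B}^2},
\label{eq:ls}
\end{equation}
where $B\in\R^{m\times n}$ and $b\in\R^m$ have independent $N(0,1)$ entries and $s$ depends only on $B$.
The first shows that Theorem~\ref{thm:upper} is sharp up to logarithmic factors, over essentially the whole range from $\tau=\sqrt\kappa$ to $\tau=\kappa$.

\begin{theorem}
\label{thm:ls}
In~\eqref{eq:ls}, let $\ell:=m-n$ satisfy $\ell\ge\log^4n$ and $\ell=o(n)$, and fix $p\ge3$.
With probability tending to one as $n\to\infty$, we have $\kappa\asymp n^2/\ell^2$, no restart occurs at any index
\[
k\le K_*:=c\min\Big\{\kappa,\frac{\sqrt{\kappa\ell}}{\log^2n}\Big\},
\]
and
\begin{equation}
K_*\le N_{\kappa^{-p}}\le\min\big\{\kappa,\sqrt{\kappa\ell}\big\}\,(\log n)^{Cp}.
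\label{eq:ls-bounds}
\end{equation}
\end{theorem}

Thus restart is nearly optimal for nearly square matrices, and its gain disappears once $m-n$ exceeds $n^{2/3}$.
For a fixed aspect ratio we obtain a stronger affirmative answer to \textbf{Q2}.

\begin{theorem}
\label{thm:ratio}
There is $\gamma_0>1$ with the following property.
If $m/n\to\gamma\in(1,\gamma_0)$ in~\eqref{eq:ls}, then, with probability tending to one, $\kappa\asymp(\gamma-1)^{-2}$, no restart occurs at any index $k\le c\kappa^{5/4}$, and
\begin{equation}
\frac{f(x_k)-\fstar}{f(x_0)-\fstar}\ge\kappa^{-5}\Big(1-\frac1\kappa\Big)^k
\qquad\mbox{for all}\quad 1\le k\le c\kappa^{5/4}.
\label{eq:ratio}
\end{equation}
\end{theorem}

Gradient descent with the same step size reduces the gap by a factor $(1-1/\kappa)^{2k}$ or better.
It is therefore strictly ahead of restarted NAG for $5\kappa\log\kappa<k\le c\kappa^{5/4}$.
In particular, the bound $O(\sqrt\kappa\log(1/\epsilon))$ predicted in~\cite{odonoghue2015} is false on typical least-squares instances.

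\subsection*{Related work}
Su, Boyd, and Cand\`es~\cite{su2016} asked whether gradient restart makes the differential equation model of NAG converge linearly.
The answer is positive for quadratics~\cite{bao2024} and negative in general~\cite{bao2026}.
For the algorithm itself, the improved estimate in~\cite{bao2024} assumes bounded epochs, and the guarantee of Moursi, Pavlovic, and Vavasis~\cite{moursi2023} is one-dimensional.
Accelerated rates without knowledge of $\mu$ are known for other restart schemes, which estimate or search for the restart period or require a prescribed decrease~\cite{fercoq2019,renegar2022,roulet2020}.
To our knowledge, neither an accelerated bound for the original rules in arbitrary dimension nor a lower bound for them on a natural random problem has been proved before.

Average-case analysis through residual polynomials and the Marchenko--Pastur law was developed in~\cite{pedregosa2020,paquette2023,cunha2022}, which treat methods with coefficients fixed in advance, including unrestarted NAG.
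With restart, the polynomial depends on the data, and we must also control the sign of each test.
Our formula for $x_{k+1}-x_k$ is the first-kind version of an identity in~\cite{bao2026}.
Concentration of a stopping test around a spectral average was used by Oberd\"orster~\cite{oberdorster2025} to study acceleration of the No-U-turn sampler.
Two of our tools are adapted from other areas: Lemma~\ref{lem:cell} uses the Fej\'er-kernel argument from the theory of power sums~\cite{montgomery1994}, and Lemma~\ref{lem:count} uses the loop-equation method of Bourgade, Mody, and Pain~\cite{bourgade2022}.

\subsection*{Organization}
Section~\ref{sec:prelim} expresses the restart tests through Gegenbauer polynomials.
Section~\ref{sec:upper} proves the upper bound, and Section~\ref{sec:lower} treats Gaussian least squares.
Section~\ref{sec:conclusion} explains the mechanism behind the results and states their limitations.
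Appendix~\ref{app:count} proves an eigenvalue counting estimate.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Gegenbauer polynomials}
Let $G_k$ be the Gegenbauer polynomial of degree $k$ and index $3/2$, normalized by $G_k(1)=1$.
Then $G_0=1$, $G_1(x)=x$, and, for $k\ge1$~\cite[Section~4.7]{szego1975},
\begin{align}
(k+3)G_{k+1}&=(2k+3)xG_k-kG_{k-1},\label{eq:recurrence}\\
(1-x^2)G_k'&=k(G_{k-1}-xG_k),\label{eq:derivative}\\
(1-x^2)G_k''&=4xG_k'-k(k+3)G_k.\label{eq:ode}
\end{align}

\begin{lemma}[\cite{szego1975}~Theorems~7.33.1 and~8.21.13]
\label{lem:asymptotics}
Let $k\ge1$ and $\nu:=k+3/2$.
On $[-1,1]$ we have $|G_k|\le1$ and $|G_k'|\le G_k'(1)=k(k+3)/4$.
For $0<\theta\le\pi/2$, with all polynomials evaluated at $\cos\theta$,
\begin{align}
|G_k^{(i)}|&\le Ck^{2i}(1+k\theta)^{-i-3/2}\qquad(i=0,1,2),\label{eq:envelope}\\
G_k^2&=\frac{4}{\pi\nu^3\sin^3\theta}\Big(1-\sin2\nu\theta+O\Big(\frac1{k\theta}\Big)\Big),\label{eq:square}\\
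G_kG_k'&=\frac{4}{\pi\nu^2\sin^4\theta}\Big(\cos2\nu\theta+O\Big(\frac1{k\theta}\Big)\Big).\label{eq:product}
\end{align}
\end{lemma}

\begin{proof}
The derivative $G_k^{(i)}$ is a multiple of the Jacobi polynomial $P_{k-i}^{(1+i,1+i)}$, so it attains its maximal modulus $O(k^{2i})$ at $1$.
This gives all the claims when $k\theta\le1$.
For $k\theta\ge1$, the cited asymptotic formula gives~\eqref{eq:envelope} and, with $\omega:=\nu\theta-3\pi/4$,
\[
G_k=\sqrt{8/\pi}\,(\nu\sin\theta)^{-3/2}\big(\cos\omega+O(\tfrac1{k\theta})\big),\qquad
G_k'=\sqrt{8/\pi}\,\nu^2(\nu\sin\theta)^{-5/2}\big(\sin\omega+O(\tfrac1{k\theta})\big).
\]
Multiplying these expansions proves~\eqref{eq:square} and~\eqref{eq:product}.
\end{proof}

Since $|1-r\ee^{2\ii\varphi}|\ge|\sin\varphi|$ for $0\le r\le1$, we also have, for every $l\ge1$,
\begin{equation}
\Big|\sum_{t=0}^{l-1}r^t\ee^{2\ii t\varphi}\Big|\le\frac2{|\sin\varphi|}.
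\label{eq:geometric}
\end{equation}

\subsection{The restart tests in eigen-coordinates}
Write $\lambda_j=\sin^2\theta_j$ with $\theta_j\in(0,\pi/2]$, and put $\rho_j:=\cos\theta_j$.
In the next lemma, $x_0$ is the starting point of an epoch, and $g_j$ are the coordinates of $g:=\nabla f(x_0)$.
For $k\ge1$ we set
\begin{equation}
w_j(k):=\frac{g_j^2\rho_j^{2k}}{\lambda_j^2},\qquad
S_k:=\sum_jw_j(k)\cos\big((2k+3)\theta_j\big),\qquad
M_k:=\sum_j\frac{w_j(k)}{\theta_j}.
\label{eq:wSM}
\end{equation}

\begin{lemma}
\label{lem:spectral}
For $k\ge0$, the $j$th coordinates of $\nabla f(y_k)$ and $\nabla f(x_{k+1})$ are $\rho_j^kG_k(\rho_j)g_j$ and $\rho_j^{k+2}G_k(\rho_j)g_j$.
For $k\ge1$,
\begin{align}
D_k&=-\frac sk\sum_jg_j^2\rho_j^{2k+1}(G_kG_k')(\rho_j),\label{eq:Dk}\\
D_k^{\rm f}\le\ip{\nabla f(x_{k+1})}{x_{k+1}-x_k}&=-\frac sk\sum_jg_j^2\rho_j^{2k+3}(G_kG_k')(\rho_j).\label{eq:Dkf}
\end{align}
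If $D_k\le0$ or $D_k^{\rm f}\le0$, then
\begin{equation}
S_k\ge-C\sum_jw_j(k)\Big(\frac1{k\theta_j}+\theta_j\Big).
\label{eq:one-sided}
\end{equation}
\end{lemma}

\begin{proof}
A gradient step multiplies the $j$th coordinate of the gradient by $\rho_j^2$, so the first claim follows from~\eqref{eq:nag} and~\eqref{eq:recurrence} by induction.
By~\eqref{eq:derivative}, the $j$th coordinate of $x_{k+1}-x_k$ is $-(s/k)\rho_j^{k+1}G_k'(\rho_j)g_j$.
This proves~\eqref{eq:Dk} and the equality in~\eqref{eq:Dkf}.
Moreover, $D_k^{\rm f}$ equals the right-hand side of~\eqref{eq:Dkf} minus
\[
\tfrac12\ip{A(x_{k+1}-x_k)}{x_{k+1}-x_k}=\frac{s}{2k^2}\sum_jg_j^2\lambda_j\rho_j^{2k+2}G_k'(\rho_j)^2\le\frac{Cs}{k^3}\sum_jw_j(k)\theta_j,
\]
where we used~\eqref{eq:envelope}.
By~\eqref{eq:product} and $\rho_j=1+O(\theta_j)$, both test quantities therefore have the form
\[
-\frac{4s}{\pi k\nu^2}\sum_jw_j(k)\Big(\cos\big((2k+3)\theta_j\big)+O\Big(\frac1{k\theta_j}+\theta_j\Big)\Big),
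\]
which gives~\eqref{eq:one-sided}.
\end{proof}

An epoch that ends at index $k$ uses $k+1$ gradients and multiplies the $j$th coordinate by $\rho_j^{k+1}G_{k-1}(\rho_j)$.
Since $|G_k|\le1$, the relative gap of the iterate produced by the $N$th gradient is at most $(1-1/\kappa)^N$.
Hence, for every initial point,
\begin{equation}
N_\epsilon\le\lceil\kappa\log(1/\epsilon)\rceil.
\label{eq:trivial}
\end{equation}

\subsection{Gaussian inequalities}
Let $\xi_j$ be independent standard normal variables, and let $\norm{\cdot}_*$ be a norm on a space containing vectors $v_j$.
Anderson's inequality~\cite{anderson1955} implies that, if $|a_j|\ge|a_j'|$ for all $j$, then
\begin{equation}
\Prob\Big(\Big\|\sum_ja_j\xi_jv_j\Big\|_*<t\Big)\le\Prob\Big(\Big\|\sum_ja_j'\xi_jv_j\Big\|_*<t\Big).
\label{eq:anderson}
\end{equation}
We also use two standard concentration bounds~\cite{boucheron2013}.
If $\Phi$ is $\sigma$-Lipschitz, then
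\begin{equation}
\Prob\big(\Phi(\xi)\le\E\Phi(\xi)-t\big)\le\ee^{-t^2/(2\sigma^2)}\qquad(t\ge0),
\label{eq:concentration}
\end{equation}
and, for real numbers $a_j$, Bernstein's inequality gives
\begin{equation}
\Prob\Big(\Big|\sum_ja_j(\xi_j^2-1)\Big|>Ct\norm{a}_2\Big)\le2\ee^{-t}\qquad(t\ge1).
\label{eq:bernstein}
\end{equation}

\section{Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:local}}
\label{sec:upper}
We bound the number of epochs and their lengths separately.
The first bound is deterministic.
For the second, we show that $S_k$ must be small throughout a long epoch.
This can happen only if the weights $w_j$ are spread over many frequencies, and in that case their randomness keeps $S_k$ large with overwhelming probability.
The probability is high enough to allow a union bound over all possible sequences of earlier restarts.

\subsection{Deterministic estimates}

\begin{lemma}
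\label{lem:contraction}
If $k\ge1$ and $D_k\ge0$ or $D_k^{\rm f}\ge0$, then $\norm{\nabla f(x_k)}^2\le(1-c)\norm{g}^2$.
\end{lemma}

\begin{proof}
Let $c_0$ be a small constant, $x_*:=\sqrt{1-c_0/k^2}$, and $\mathcal L:=\{j\mid\rho_j\ge x_*\}$.
By Lemma~\ref{lem:asymptotics} and the mean value theorem, on $[x_*,1]$ we have
\[
G_l'(x)\ge l^2/5\quad(1\le l\le k)\qquad\mbox{and}\qquad x^{2k+3}G_k(x)G_k'(x)\ge k^2/8 .
\]
Also $|G_kG_k'|\le k^2$ on $[0,1]$.
The hypothesis and~\eqref{eq:Dk}--\eqref{eq:Dkf} thus give $\sum_{j\in\mathcal L}g_j^2\le8\sum_{j\notin\mathcal L}g_j^2$.
So the indices outside $\mathcal L$ carry at least one ninth of $\norm g^2$.

It remains to show that $\rho_j^{2k+2}G_{k-1}(\rho_j)^2\le1-c$ for $j\notin\mathcal L$.
This is clear for $k=1$.
For $l:=k-1\ge1$, put $\mathcal E(x):=G_l^2+(1-x^2)G_l'^2/(l(l+3))$.
Then $\mathcal E(1)=1$, and $\mathcal E'=6xG_l'^2/(l(l+3))\ge0$ on $[0,1]$ by~\eqref{eq:ode}.
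Since $\mathcal E'\ge ck^2$ on $[x_*,1]$, we obtain $G_l(\rho_j)^2\le\mathcal E(x_*)\le1-c$.
\end{proof}

The next lemma turns the one-sided bound~\eqref{eq:one-sided} into a two-sided one.

\begin{lemma}
\label{lem:l1}
Let $1\le a<b$ be integers.
If the test quantity is nonpositive for $a\le k<b$, then
\[
\sum_{k=a}^{b-1}|S_k|\le C\big(1+\log(b/a)\big)M_a .
\]
\end{lemma}

\begin{proof}
We have $\sum_{k\ge a}\theta_jw_j(k)\le\theta_jw_j(a)/\lambda_j\le Cw_j(a)/\theta_j$.
Summing~\eqref{eq:one-sided} therefore bounds the sum of the negative parts of $S_k$ by $C(1+\log(b/a))M_a$.
By~\eqref{eq:geometric}, $|\sum_{k=a}^{b-1}S_k|\le CM_a$.
The two bounds together prove the claim.
\end{proof}

From now on, $\Lambda$ is an integer larger than a suitable absolute constant.
To each integer $a\ge\tau$ we attach
\begin{equation}
H:=\Lambda^5a\qquad\mbox{and}\qquad K:=\Lambda^6a .
\label{eq:scales}
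\end{equation}
We call an index $j$ \emph{slow} if $\theta_j\le H^{-1/2}$, and \emph{fast} otherwise.
A \emph{cell} is a maximal nonempty set of slow indices with a common value of $\lfloor10H\theta_j\rfloor$.
For a slow index,
\begin{equation}
\rho_j^{2t}\ge(1-1/H)^{H-1}\ge1/\ee\quad(0\le t<H)
\qquad\mbox{and}\qquad
H\theta_j\ge\Lambda^5,
\label{eq:slow}
\end{equation}
where the second inequality uses $a\ge\sqrt\kappa$ and $\theta_j\ge\kappa^{-1/2}$.
We now show that, in the absence of a restart, a cell carries a small part of $M_K$ unless its frequency is very low.

\begin{lemma}
\label{lem:cell}
Suppose that the test quantity is nonpositive for $a\le k<a+H$.
Let $I$ be a cell and $\vartheta:=\min_{j\in I}\theta_j$.
Then
\begin{equation}
\sum_{j\in I}\frac{w_j(K)}{\theta_j}\le\frac{C}{\Lambda^5}\Big(M_K+\frac{\Lambda M_a}{a\vartheta}\Big).
\label{eq:cell}
\end{equation}
\end{lemma}

\begin{proof}
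Let $F(z):=\sum_{t=0}^{H-1}(1-t/H)z^t$.
On the unit circle, $2\Re F-1$ is the Fej\'er kernel, so $\Re F\ge0$ on the closed unit disc.
Define
\[
\Psi_j(\varphi):=\sum_{t=0}^{H-1}\Big(1-\frac tH\Big)\rho_j^{2t}\cos\big((2a+2t+3)\varphi\big)
=\Re\Big[\ee^{\ii(2a+3)\varphi}F\big(\rho_j^2\ee^{2\ii\varphi}\big)\Big].
\]
Since $F$ is an average of geometric sums, \eqref{eq:geometric} gives $|F(\rho_j^2\ee^{2\ii\varphi})|\le C/|\varphi|$ for $|\varphi|\le3\pi/4$.
Combining this with $\Re F\ge0$ and $|\ee^{\ii(2a+3)\varphi}-1|\le5a|\varphi|$, we obtain
\begin{equation}
\Psi_j(\varphi)\ge-C\min\{a,1/|\varphi|\}\qquad\mbox{for }|\varphi|\le3\pi/4 .
\label{eq:kernel}
\end{equation}
For $j\in I$, all the cosines in $\Psi_j(\theta_j-\vartheta)$ have arguments in $[0,1/2]$.
Hence $\Psi_j(\theta_j-\vartheta)\ge cH$ by~\eqref{eq:slow}.

By Lemma~\ref{lem:l1},
\[
\sum_jw_j(a)\big[\Psi_j(\theta_j-\vartheta)+\Psi_j(\theta_j+\vartheta)\big]
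=2\sum_{t=0}^{H-1}\Big(1-\frac tH\Big)S_{a+t}\cos\big((2a+2t+3)\vartheta\big)\le C\Lambda M_a .
\]
Call $j$ \emph{near} if $|\theta_j-\vartheta|\le\vartheta/\Lambda$.
For all other $j$ we have $|\theta_j-\vartheta|\ge\theta_j/(\Lambda+1)$.
Applying~\eqref{eq:kernel} to the terms that are not known to be positive, we get
\begin{equation}
cH\sum_{j\in I}w_j(a)\le Ca\sum_{j\ \rm near}w_j(a)+C\Lambda M_a .
\label{eq:cell-a}
\end{equation}
Multiply~\eqref{eq:cell-a} by $\pi_*/H$, where $\pi_*:=(\cos\vartheta)^{2(K-a)}/\vartheta\le1/\vartheta$.
For $j\in I$ we have $w_j(K)/\theta_j\le\pi_*w_j(a)$.
For near $j$ we have $|\log\rho_j-\log\cos\vartheta|\le C\vartheta^2/\Lambda\le C/K$ and $\theta_j\le2\vartheta$, so $\pi_*w_j(a)\le Cw_j(K)/\theta_j$.
This proves~\eqref{eq:cell}.
\end{proof}

\subsection{A small-ball estimate}

\begin{lemma}
\label{lem:small-ball}
Let $\log H\le\Lambda$.
Suppose that $w_j(K)=\beta_j\zeta_j^2$, where the $\beta_j\ge0$ are deterministic and the $\zeta_j$ are independent normal variables with variance one.
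Then there is a deterministic union $U$ of at most $\Lambda^4$ cells such that, with probability at least $1-2\ee^{-c\Lambda^3}$,
\begin{equation}
\sum_{k=K}^{K+H-1}|S_k|\ge cH\Big(\sum_{j\ {\rm slow},\ j\notin U}\beta_j^2\Big)^{1/2}.
\label{eq:small-ball}
\end{equation}
\end{lemma}

\begin{proof}
Put $r:=\Lambda^4$ and $u_I:=(\sum_{j\in I}\beta_j^2)^{1/2}$.
If at most $r$ cells have $u_I>0$, take $U$ to be their union, and there is nothing to prove.
Otherwise, let $U$ be the union of $r$ cells with the largest $u_I$, and let $\sigma>0$ be the least of these $r$ values.
Define $\tilde\beta_j:=\sigma\beta_j/u_I$ for $j\in I\subset U$, $\tilde\beta_j:=\beta_j$ for the other slow $j$, and $\tilde\beta_j:=0$ for fast $j$.
Then $\tilde\beta_j\le\beta_j$, and with $\Sigma:=\|\tilde\beta\|_2$,
\begin{equation}
\sum_{j\in I}\tilde\beta_j^2\le\sigma^2\ \mbox{ for every cell }I,
\qquad
\Sigma^2=r\sigma^2+\sum_{j\ {\rm slow},\ j\notin U}\beta_j^2 .
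\label{eq:truncation}
\end{equation}

On $\R^H$, use the norm $\norm{v}_*:=H^{-1}\sum_{t=0}^{H-1}|v(t)|$, and let $v_j(t):=\rho_j^{2t}\cos((2K+2t+3)\theta_j)$.
The left-hand side of~\eqref{eq:small-ball} is $H\norm{Z}_*$, where $Z:=\sum_j\beta_j\zeta_j^2v_j$.
For slow $i$ and $j$, \eqref{eq:geometric} and~\eqref{eq:slow} give
\begin{equation}
\frac{\norm{v_j}_2^2}H\ge c
\qquad\mbox{and}\qquad
\frac{|\ip{v_i}{v_j}|}H\le\frac{C}{1+H|\theta_i-\theta_j|}.
\label{eq:gram}
\end{equation}
Label each cell by its value of $\lfloor10H\theta_j\rfloor$; there are at most $CH$ labels.
For $z\in\R^n$, we have $\sum_{j\in I}|z_j|\tilde\beta_j\le\sigma\norm{z_I}_2$ by~\eqref{eq:truncation}, and hence
\begin{equation}
\Big\|\sum_jz_j\tilde\beta_jv_j\Big\|_*^2
\le C\sigma^2\sum_{I,I'}\frac{\norm{z_I}_2\norm{z_{I'}}_2}{1+|I-I'|}
\le C\Lambda\sigma^2\norm z_2^2 .
\label{eq:lipschitz}
\end{equation}

Let $Z'$ be built from an independent copy $\zeta'$ of $\zeta$.
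For every $t>0$,
\[
\Prob(\norm Z_*<t)^2\le\Prob(\norm{Z-Z'}_*<2t),
\qquad
Z-Z'=\sum_j2\beta_j\chi_j\xi_jv_j,
\]
where $\xi_j:=(\zeta_j-\zeta_j')/\sqrt2$ and $\chi_j:=(\zeta_j+\zeta_j')/\sqrt2$.
These variables are all independent and normal with variance one, and $\E\xi_j=0$.
Let $\iota_j$ be the indicator of $\{|\chi_j|\ge1/2\}$, so that $\E\iota_j\ge1/2$.
Since $\sum_j\tilde\beta_j^4\le\sigma^2\Sigma^2\le\Sigma^4/r$, Hoeffding's inequality shows that
\begin{equation}
\sum_j\iota_j\tilde\beta_j^2\ge\Sigma^2/4
\label{eq:hoeffding}
\end{equation}
with probability at least $1-\ee^{-r/8}$.

Condition on a value of $\chi$ satisfying~\eqref{eq:hoeffding}.
By~\eqref{eq:anderson}, we may replace $Z-Z'$ by $W:=\sum_j\iota_j\tilde\beta_j\xi_jv_j$.
Each $W(t)$ is a centered normal variable with variance at most $\Sigma^2$.
Thus, by~\eqref{eq:gram} and~\eqref{eq:hoeffding},
\[
\E\norm W_*\ge\frac{c}{H\Sigma}\sum_t\operatorname{Var}W(t)\ge c_1\Sigma
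\]
for an absolute constant $c_1>0$.
By~\eqref{eq:concentration} and~\eqref{eq:lipschitz}, the probability that $\norm W_*<c_1\Sigma/2$ is at most $\exp(-c\Sigma^2/(\Lambda\sigma^2))\le\ee^{-c\Lambda^3}$.
Taking $t=c_1\Sigma/4$ and using~\eqref{eq:truncation} completes the proof.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Lambda:=\lceil C_0\log(1/\epsilon)\rceil$, where $C_0$ is a large absolute constant.
By~\eqref{eq:trivial}, $N_\epsilon\le\kappa\Lambda$.
This proves the theorem if $\kappa<\Lambda^{60}$, so we assume $\kappa\ge\Lambda^{60}$.
After $l$ restarts, the relative gap is at most $\kappa(1-c)^l$ by Lemma~\ref{lem:contraction}.
Hence at most $\Lambda$ epochs begin before the accuracy $\epsilon$ is reached.
Put
\[
J:=\lceil8p\rceil+16\qquad\mbox{and}\qquad k_i:=\lceil\tau\rceil\Lambda^{6i}\quad(0\le i\le J+1).
\]
The choice $a=k_i$ in~\eqref{eq:scales} gives $K=k_{i+1}$.
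Also $k_{J+1}\le2\kappa^{1+(J+1)/10}$, so $\log H\le\Lambda$ for $a=k_0,\ldots,k_J$.

\emph{Step 1: the good event.}
A \emph{history} is a list of at most $\Lambda$ restart indices, each at most $\kappa\Lambda$.
There are at most $(\kappa\Lambda+1)^\Lambda\le\ee^{\Lambda^2}$ histories.
Fix one, and run NAG with restarts at the listed indices, whatever the tests say.
By Lemma~\ref{lem:spectral}, the gradient at the start of the next epoch has coordinates $\alpha_j\zeta_j$ with deterministic $\alpha_j$.
Lemma~\ref{lem:small-ball} therefore applies to that epoch.
By a union bound, \eqref{eq:small-ball} holds for all histories and all $a\in\{k_0,\ldots,k_J\}$, except with probability $2(J+1)\ee^{\Lambda^2-c\Lambda^3}\le\epsilon/2$.

By~\eqref{eq:tau}, at most $\tau\le\kappa$ indices satisfy $\lambda_j<1/\tau$, and they include all the slow indices for every $a\ge\tau$.
Except with probability $\epsilon/2$, all of them have $\zeta_j^2\le\Lambda$.
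We work on the intersection of these two events, which does not depend on how ties are broken.

Consider an epoch of the actual run that begins before the accuracy is reached.
Its history is one of those above.
Suppose that it has no restart at the indices $k<2k_{J+1}$.
We will show that it reaches the accuracy $\epsilon$ by index $k_J$.
We may assume that all $M_k$ are positive, since otherwise its first iterate is $x^\star$.
Put $\Gamma_i:=M_{k_i}/M_{k_{i+1}}\ge1$.

\emph{Step 2: low frequencies dominate.}
We claim that, for $0\le i\le J$,
\begin{equation}
\Gamma_i\le\kappa
\quad\Longrightarrow\quad
\sum_{j:\ \theta_j<2\Lambda\Gamma_i/k_i}\frac{w_j(k_{i+1})}{\theta_j}\ge\frac12M_{k_{i+1}} .
\label{eq:dominate}
\end{equation}
Take $a=k_i$, and let $U$ be given by Lemma~\ref{lem:small-ball}.
We bound three parts of $M_K$.
For fast $j$, the inequality $\cos\theta\le\ee^{-\theta^2/2}$ gives $\rho_j^{2(K-a)}\le\ee^{1-\Lambda}$.
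So the fast indices contribute at most $\ee^{1-\Lambda}\kappa M_K\le M_K/6$.

For the slow indices outside $U$, we apply the Cauchy--Schwarz inequality with~\eqref{eq:tau}, then~\eqref{eq:small-ball}, and then Lemma~\ref{lem:l1}:
\[
\sum_{j\ {\rm slow},\ j\notin U}\frac{\beta_j\zeta_j^2}{\theta_j}
\le\Lambda\tau\Big(\sum_{j\ {\rm slow},\ j\notin U}\beta_j^2\Big)^{1/2}
\le\frac{C\Lambda\tau}H\sum_{k=K}^{K+H-1}|S_k|
\le\frac{C}{\Lambda^4}M_K\le\frac{M_K}6 .
\]
By Lemma~\ref{lem:cell}, a cell with $\vartheta\ge\Lambda\Gamma_i/a$ contributes at most $C\Lambda^{-5}M_K$.
Since $U$ has at most $\Lambda^4$ cells, those of this kind contribute at most $M_K/6$ in total.
All remaining indices satisfy $\theta_j<\Lambda\Gamma_i/a+1/(10H)\le2\Lambda\Gamma_i/a$, which proves~\eqref{eq:dominate}.

\emph{Step 3: each scale gains a power of $\kappa$.}
We first note that $\Gamma_i>4$ for $1\le i\le J$.
Otherwise, \eqref{eq:dominate} would give an index with $\theta_j<8\Lambda/k_1\le8\Lambda^{-5}\kappa^{-1/2}$, whereas $\theta_j\ge\kappa^{-1/2}$ for all $j$.

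Now suppose that $\Gamma_i\le\kappa^{1/8}$ for some $0\le i<J$.
The indices in~\eqref{eq:dominate} then satisfy
\[
\lambda_jk_{i+2}\le\frac{4\Lambda^{14}\kappa^{1/4}}{k_i}\le4\Lambda^{14}\kappa^{-1/4}\le\frac12,
\]
so $w_j(k_{i+2})\ge w_j(k_{i+1})/2$.
By~\eqref{eq:dominate}, this gives $\Gamma_{i+1}\le4$, a contradiction.
Hence $M_{k_J}\le\kappa^{-J/8}M_{k_0}$.

Let $\Delta_0=\frac s2\sum_jg_j^2/\lambda_j$ be the gap at the start of the epoch, which is at most the initial gap.
By Lemma~\ref{lem:spectral} and~\eqref{eq:wSM}, we have $f(x_{k+1})-\fstar\le sM_k$ and $sM_{k_0}\le2\kappa^{3/2}\Delta_0$.
Therefore
\[
f(x_{k_J+1})-\fstar\le2\kappa^{3/2-J/8}\Delta_0\le\epsilon\Delta_0 .
\]
Every epoch thus ends or reaches the accuracy within $2k_{J+1}$ gradient evaluations.
It follows that $N_\epsilon\le2\Lambda k_{J+1}\le4\tau\Lambda^{6J+7}$, which proves~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
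Write $x_0=x^\star+\sigma\zeta$ with $\zeta\sim N(0,I)$, and let $N$ be the integer part of the bound in~\eqref{eq:upper}.
Fix $\zeta\ne0$ such that every run on the quadratic $z\mapsto\ip{Az}z/2$ from $\zeta$ has $N_\epsilon\le N$, however ties are broken.
By the preceding proof, these $\zeta$ have probability at least $1-\epsilon$.

Suppose that $N_{2\epsilon}>N$ for $f$ along a sequence $\sigma\downarrow0$.
Pass to a subsequence on which the first $N$ restart decisions are the same.
Since $\nabla f(x^\star+z)=Az+o(\norm z)$, the rescaled iterates $(x-x^\star)/\sigma$ converge to those of the quadratic with the same decisions.
The test quantities and gaps, divided by $\sigma^2$, also converge.
The limit is thus an admissible run whose first $N$ iterates have relative gap at least $2\epsilon$, a contradiction.
So $N_{2\epsilon}\le N$ for all small $\sigma$, and Fatou's lemma finishes the proof.
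\end{proof}

\begin{remark}
\label{rem:accuracy}
For every $\eta>0$ there is $C_\eta$ such that, for all $\epsilon\le1/\kappa$, we have $N_\epsilon\le C_\eta\tau\epsilon^{-\eta}$ with probability at least $1-\epsilon$.
Indeed, this follows from~\eqref{eq:upper} if $(C\log(1/\epsilon))^C\le\kappa^\eta$, and from~\eqref{eq:trivial} otherwise.
\end{remark}

\section{Proof of Theorems~\ref{thm:ls} and~\ref{thm:ratio}}
\label{sec:lower}
We first determine the sign of the test quantities when the spectrum is replaced by the Marchenko--Pastur law.
We then bound the error made by this replacement.

\subsection{The sign of the limiting test}
In this section, $G_k$ and $G_k'$ are evaluated at $\rho=\sqrt{1-\lambda}$, and $\lambda=\sin^2\theta$.
For $d\in\{1,2\}$, define
\begin{equation}
h_k(\lambda):=\lambda\rho^{2k+2d-1}G_kG_k'=-\lambda(1-\lambda)^{k+d}\frac{\mathrm d}{\mathrm d\lambda}G_k^2
\qquad(0\le\lambda\le1),
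\label{eq:hk}
\end{equation}
and extend $h_k$ by zero for $\lambda>1$.
The values $d=1$ and $d=2$ correspond to~\eqref{eq:Dk} and~\eqref{eq:Dkf}.
For $0\le q\le1/10$ and $1/3\le u\le2$, set
\begin{equation}
I_k:=\int_q^uh_k(\lambda)\frac{\sqrt{(\lambda-q)(u-\lambda)}}{\lambda}\dd\lambda .
\label{eq:Ik}
\end{equation}

\begin{lemma}
\label{lem:sign}
There are absolute constants $q_0,c_1,c_2>0$ such that, for $0<q\le q_0$, $1/3\le u\le2$, and $d\in\{1,2\}$,
\begin{align}
I_k&\ge\frac{c}{k(1+k^2q)}&&\mbox{for }1\le k\le c_1/q,\label{eq:sign-1}\\
I_k&\ge ck^{-3}(1-q)^k&&\mbox{for }1\le k\le c_2q^{-5/4}.\label{eq:sign-2}
\end{align}
\end{lemma}

\begin{proof}
Let $V(\lambda):=\sqrt{(\lambda-q)(u-\lambda)}\,(1-\lambda)^{k+d}$ on $[q,\min\{u,1\}]$.
This function is log-concave and vanishes at both endpoints, and
\[
I_k=-\int V\dd(G_k^2)=\int V'G_k^2\dd\lambda .
\]

\emph{Bounded $k$.}
Equation~\eqref{eq:ode} gives $k(k+3)\lambda^3\dd(G_k^2)=-\dd(\lambda^4G_k'^2)$.
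For $q=0$, an integration by parts yields
\[
k(k+3)I_k=-\int\lambda^4G_k'^2\dd\big(V/\lambda^3\big)>0,
\]
because $V/\lambda^3$ is then strictly decreasing.
Since $I_k$ is continuous in $(q,u)$, for each fixed $k_1$ we obtain a positive lower bound on $I_1,\ldots,I_{k_1}$, uniformly in $u$ and in small $q$.

\emph{The range $k_1\le k\le c_1/q$, with $k_1$ large and $c_1$ small.}
Write $t:=\lambda-q$.
For $0<t\le1/(8k)$,
\begin{equation}
\frac{V'}V=\frac1{2t}-\frac1{2(u-\lambda)}-\frac{k+d}{1-\lambda}\ge\frac1{4t},
\label{eq:increasing}
\end{equation}
and so $V'\ge ct^{-1/2}$ there, as $kq\le1$.
Let $\lambda_*:=\max\{q,C_1/k^2\}$, where $C_1$ is a large absolute constant chosen before $k_1$ and $c_1$.
The interval $[\lambda_*,4\lambda_*]$ lies in the region $t\le1/(8k)$.
On it, $k\theta\ge\sqrt{C_1}$ and $\sin2\nu\theta$ runs through many periods.
So~\eqref{eq:square} gives $\int_{\lambda_*}^{4\lambda_*}G_k^2\dd\lambda\ge ck^{-3}\lambda_*^{-1/2}$.
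The region $t\le1/(8k)$ therefore contributes at least $ck^{-3}/\lambda_*\ge ck^{-1}(1+k^2q)^{-1}$ to $I_k$.

For $t\ge1/(8k)$ we have $G_k^2\le Ck^{-3/2}$ by~\eqref{eq:envelope}, and the total decrease of $V$ is $\max V\le Ck^{-1/2}$.
This region contributes at least $-Ck^{-2}$.
The ratio of the two contributions is at least $c\min\{k,1/(kq)\}$, which is large.
This proves~\eqref{eq:sign-1}, and also~\eqref{eq:sign-2} for $k\le c_1/q$.

\emph{The range $c_1/q\le k\le c_2q^{-5/4}$.}
Put $V_*:=k^{-1/2}(1-q)^k$.
Then $\max V\le CV_*$, and $V\ge cV_*$ for $1/k\le t\le2/k$, where $\lambda\asymp q$.
Inserting~\eqref{eq:square} and integrating its constant term by parts, we find
\begin{equation}
\frac\pi4\nu^3I_k=\frac32\int V\lambda^{-5/2}\dd\lambda-\int V'\lambda^{-3/2}\sin(2\nu\theta)\dd\lambda+O\big(V_*k^{-1}q^{-2}\big).
\label{eq:three-terms}
\end{equation}
The first term is at least $cV_*k^{-1}q^{-5/2}$, so it dominates the last one for small $q$.

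We split the oscillatory integral at $t=t_0:=\sqrt q/k$ and at $\lambda=1/4$.
By~\eqref{eq:increasing}, the part $t\le t_0$ is at most $q^{-3/2}V(q+t_0)\le CV_*q^{-5/4}$ in modulus.
On $\lambda\ge1/4$ the function $V$ decreases, so this part is at most $CV(1/4)\le CV_*$.
In between, we have $|V^{(i)}|\le Ct^{1/2-i}(1-q)^k$ for $i=1,2$.
The function $\Phi:=V'\lambda^{-3/2}\,\mathrm d\lambda/\mathrm d\theta=2V'\sqrt{1-\lambda}/\lambda$ thus satisfies
\[
|\Phi|\le Cq^{-1}t^{-1/2}(1-q)^k\qquad\mbox{and}\qquad|\mathrm d\Phi/\mathrm d\lambda|\le Cq^{-1}t^{-3/2}(1-q)^k .
\]
Integration by parts in $\theta$ bounds the middle part by $Ck^{-1}q^{-1}t_0^{-1/2}(1-q)^k=CV_*q^{-5/4}$.

The ratio of the oscillatory integral to the first term in~\eqref{eq:three-terms} is therefore $O(kq^{5/4})$.
For small $c_2$, we conclude that $I_k\ge ck^{-9/2}q^{-5/2}(1-q)^k$.
Since $q^{-5/2}\ge k^2$, this implies~\eqref{eq:sign-2}.
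\end{proof}

\subsection{Verification for the random problem}
Let $E_1,\ldots,E_n$ be the eigenvalues of $A=B^\top B$, so that $\lambda_j=sE_j$, and let $\cN(E):=\#\{j\mid E_j\le E\}$.
Put $E_\pm:=(\sqrt{m-1}\pm\sqrt n)^2$.
Let $\cN_0$ be the distribution function of the Marchenko--Pastur measure of total mass $n$,
\[
\dd\cN_0=\frac{\sqrt{(E-E_-)(E_+-E)}}{2\pi E}\dd E\qquad(E_-\le E\le E_+).
\]
We need the following estimate uniformly in the aspect ratio.
Its proof is in Appendix~\ref{app:count}.

\begin{lemma}
\label{lem:count}
If $2\le\ell=m-n\le n$, then $\E|\cN(E)-\cN_0(E)|\le C\log n$ for every $E\in\R$.
\end{lemma}

Assume from now on that $\log^4n\le\ell\le n$, and set $q:=sE_-$ and $u:=sE_+$.
We use two published bounds on the extreme singular values $\sqrt\mu$ and $\sqrt L$ of $B$.
For $t>0$, each of the events $\sqrt L>\sqrt m+\sqrt n+t$ and $\sqrt\mu<\sqrt m-\sqrt n-t$ has probability at most $\ee^{-t^2/2}$~\cite[Theorem~II.13]{davidson2001}.
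Also, by~\cite[Theorem~1.1]{rudelson2009},
\[
\Prob\big(\sqrt\mu\le t(\sqrt m-\sqrt{n-1})\big)\le(Ct)^{\ell+1}+\ee^{-cm}.
\]
We have $E_+\asymp n$, $E_-\asymp\ell^2/n$, and $\cN_0(2E_-)\ge c\ell$.
Combining these facts with Lemma~\ref{lem:count} and Markov's inequality, we see that $L/E_+\to1$ in probability and that, with probability tending to one,
\begin{equation}
cE_-\le\mu\le2E_-,\qquad
\frac13\le u\le2,\qquad
\frac1s\asymp n,\qquad
\int_0^\infty\frac{|\cN(E)-\cN_0(E)|}E\dd E\le\log^3n .
\label{eq:good-B}
\end{equation}
For the last bound, note that the integrand vanishes outside $[cE_-,2E_+]$ when the spectrum lies in this interval, and that the integral over this interval has mean $O(\log^2n)$.
In particular, $1/\kappa\asymp q\asymp\ell^2/n^2$.

Conditionally on $B$, the coordinates of $\nabla f(x_0)=-B^\top b$ are $g_j=\sqrt{E_j}\,\xi_j$ with independent standard normal $\xi_j$.
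So the initial error is Gaussian, and $f(x_0)-\fstar=\frac12\sum_j\xi_j^2\le n$ with probability tending to one.
For the unrestarted iteration, put $T_k:=\sum_j\xi_j^2h_k(\lambda_j)$.
By~\eqref{eq:Dk} and~\eqref{eq:Dkf},
\begin{equation}
-D_k=T_k/k\quad\mbox{for }d=1,
\qquad\mbox{and}\qquad
f(x_k)-\fstar\ge-D_k^{\rm f}\ge T_k/k\quad\mbox{for }d=2 .
\label{eq:Tk}
\end{equation}

\begin{lemma}
\label{lem:error}
Let $R_k:=(1+k^2q)^{1/2}$.
With probability tending to one, for all $1\le k\le n$ and $d\in\{1,2\}$,
\begin{equation}
\Big|T_k-\frac{I_k}{2\pi s}\Big|\le C\Big(\frac{\log^3n}{R_k}+\log n\sqrt{\frac{n}{kR_k^3}}\Big).
\label{eq:error}
\end{equation}
\end{lemma}

\begin{proof}
Condition on a matrix $B$ satisfying~\eqref{eq:good-B}.
If a Lipschitz function $\phi$ satisfies $|\lambda\phi'(\lambda)|\le\delta$ for $\lambda\ge cq$, then integration by parts gives
\begin{equation}
\Big|\sum_j\phi(\lambda_j)-\int\phi(sE)\dd\cN_0(E)\Big|\le\delta\log^3n .
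\label{eq:by-parts}
\end{equation}
By~\eqref{eq:envelope} and the bound $k\lambda(1-\lambda)^{k-1/2}\le C$, we have
\[
|h_k(\lambda)|\le C(1+k^2\lambda)^{-1}\qquad\mbox{and}\qquad|h_k'(\lambda)|\le Ck^2(1+k^2\lambda)^{-3/2}.
\]
Applying~\eqref{eq:by-parts} to $\phi=h_k$, with $\delta=C/R_k$, shows that $\sum_jh_k(\lambda_j)$ differs from $I_k/(2\pi s)$ by at most $C\log^3n/R_k$.
Applying it to $\phi=(1+k^2\lambda)^{-2}$, with $\delta=C/R_k^4$, gives
\[
\sum_jh_k(\lambda_j)^2\le Cn\int_q^\infty\frac{\lambda^{-1/2}\dd\lambda}{(1+k^2\lambda)^2}+\frac{C\log^3n}{R_k^4}
\le\frac{Cn}{kR_k^3}+\frac{C\log^3n}{R_k^4}.
\]
The claim follows from~\eqref{eq:bernstein} with $t=2\log n$ and a union bound over $k$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
All statements below hold with probability tending to one.
Since $\ell=o(n)$, we have $q\le q_0$.
Let $1\le k\le K_*$.
If the constant in $K_*$ is small, then $k\le c_1/q$, and~\eqref{eq:sign-1} gives $I_k/(2\pi s)\ge cn/(kR_k^2)$.
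Since $k\le Cn/(\sqrt\ell\log^2n)$ and $\sqrt q\le C\ell/n$,
\[
\varpi:=\frac{kR_k}n\le\frac{k+k^2\sqrt q}n\le\frac C{\log^4n}.
\]
The ratio of the error in~\eqref{eq:error} to $n/(kR_k^2)$ is $O(\varpi\log^3n+\sqrt\varpi\log n)=o(1)$.
Hence $T_k\ge cn/(kR_k^2)\ge cn/k^2$.

Both test quantities are negative at $k=0$.
By~\eqref{eq:Tk}, neither rule restarts at any $k\le K_*$, and the relative gap of $x_k$ is at least $ck^{-3}$.
This exceeds $\kappa^{-3}$ if the constant in $K_*$ is small enough, which proves the lower bound in~\eqref{eq:ls-bounds}.

For the upper bound, recall that $\E\tr A^{-1}=n/(\ell-1)$~\cite[Section~3.2]{muirhead1982}.
By Markov's inequality, $\tr(sA)^{-1}\le Cn^2\log n/\ell\le C\kappa\ell\log n$.
Since $\kappa\to\infty$, it remains to apply Theorem~\ref{thm:upper} conditionally on $B$ and to use~\eqref{eq:tau-bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
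For $\gamma_0$ close enough to one, we have $q\asymp(\gamma-1)^2$ and $q\le q_0$ with probability tending to one.
The indices $k\le c_2q^{-5/4}$ therefore stay bounded as $n\to\infty$.
The error in~\eqref{eq:error} is then $o(n)$, and~\eqref{eq:sign-2} gives $T_k\ge cnk^{-3}(1-q)^k$ for all these $k$.
By~\eqref{eq:Tk}, no restart occurs at these indices, and the relative gap of $x_k$ is at least $ck^{-4}(1-q)^k$.

By the bound from~\cite{davidson2001} and Lemma~\ref{lem:count}, $\kappa q=E_-/\mu\to1$ in probability.
So we may replace $q$ by $1/\kappa$ at the cost of a constant factor.
Restricting to $k\le c\kappa^{5/4}$ with a small enough $c$ gives~\eqref{eq:ratio}.
\end{proof}

\begin{remark}
\label{rem:tridiagonal}
Theorem~\ref{thm:upper} does not hold for all initial points.
Consider the tridiagonal problem from Nesterov's lower bound~\cite{nesterov2004}, with
\[
A=qI+\tfrac{1-q}4\operatorname{tridiag}(-1,2,-1),\qquad q=1/n,\qquad s=1,\qquad\nabla f(x_0)=e_1 .
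\]
The spectral measure of $e_1$ is the $n$-point Gauss quadrature rule for the density $\frac{8}{\pi(1-q)^2}\sqrt{(\lambda-q)(1-\lambda)}$.
Since $h_k(\lambda)/\lambda$ is a polynomial of degree at most $2k+1$, the sums in~\eqref{eq:Dk} and~\eqref{eq:Dkf} equal $8I_k/(\pi(1-q)^2)$, with $u=1$, for all $k<n$.
The initial gap is $O(1)$ and $\kappa\asymp n$, so~\eqref{eq:sign-1} gives $N_{\kappa^{-3}}\ge c\kappa$ for large $n$.
On the other hand, $\tr A^{-1}\le Cn^{3/2}$.
From a Gaussian initial error, the same problem is thus solved in $\kappa^{3/4}(\log\kappa)^C$ iterations with high probability.
\end{remark}

\section{Discussions and conclusions}
\label{sec:conclusion}
From a random start on a quadratic, the complexity of adaptive restart is controlled by $\tr A^{-1}$, and on Gaussian least squares this control is sharp.
Subsection~\ref{subsec:principle} gives an informal account of why the trace appears, and Subsection~\ref{subsec:questions} lists what remains open.

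\subsection{The mechanism behind the bounds}
\label{subsec:principle}
Each eigenvalue contributes to the test an oscillation of frequency $2\theta_j$ and a drift of relative size $1/(k\theta_j)$ that opposes a restart.
If one eigenvalue dominates, its oscillation beats the drift at $k\approx1/\theta_j$.
This is the picture in~\cite{odonoghue2015}.
If $r$ eigenvalues of comparable size and weight dominate, their drifts add, while their oscillations can cancel down to a random remainder of relative size $r^{-1/2}$.
The restart is then delayed until $k\approx\sqrt{r/\lambda_j}$, which is the square root of their contribution to $\tr(sA)^{-1}$.

The cancellation that was arranged exactly for two coordinates in~\cite{bao2026} thus arises approximately, with no tuning, when many eigenvalues lie near the bottom of the spectrum.
The randomness of the initial error limits how complete it can be.
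In one large tomography instance of Fong, Xie, and Wen~\cite[Table~1]{fong2026}, the final gaps with no restart and with either rule agree in every reported digit.
This is consistent with our results, although that instance is not covered by our random model.

\subsection{Further discussion and extensions}
\label{subsec:questions}
Theorem~\ref{thm:upper} identifies the correct power of $\kappa$ at polynomial accuracy.
Its logarithmic exponent is large, so it is not a practical numerical bound.
The exponent also grows with $p$, because the decay of fast components can hide the oscillation of slower ones over several scales, as in Step~3 of the proof.
For arbitrary $\epsilon$ we obtain only the bound in Remark~\ref{rem:accuracy}.
We do not know whether $N_\epsilon\le C\tau\log^C(\kappa/\epsilon)$ holds with an absolute exponent.

For nonquadratic objectives, Corollary~\ref{cor:local} is local and concerns a fixed accuracy.
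It does not address the questions in~\cite{bao2026} on asymptotic rates from almost every initial point, and we have not treated the differential equation model.
Finally, it would be interesting to know whether the lower bounds persist for high-dimensional logistic regression and the lasso.

\appendix
\small
\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}
We follow the loop-equation approach of~\cite{bourgade2022}, which is particularly short for the Wishart density.

\begin{proof}
By monotonicity of $\cN$, it suffices to treat $E\in[E_-,E_+]$.
Put $\ell':=\ell-1$ and $z:=E+\ii\eta$ with $\eta>0$, and define
\[
W:=\sum_j\frac1{z-E_j}\qquad\mbox{and}\qquad W_0:=\int\frac{\dd\cN_0(v)}{z-v}.
\]
The transform $W_0$ is a root of the polynomial $P(w):=zw^2+(\ell'-z)w+n$.
With principal square roots, the other root $W_1$ satisfies
\begin{equation}
W_0+W_1=1-\ell'/z\qquad\mbox{and}\qquad W_1-W_0=\sqrt{z-E_-}\sqrt{z-E_+}\big/z .
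\label{eq:roots}
\end{equation}
Put $X:=\eta(W-W_0)$, $Y:=\eta(W-W_1)$, and $\delta:=\eta|W_1-W_0|$, so that $P(W)=zXY/\eta^2$.
We first show that $\E|X|^2\le C$.

\emph{Separation from the second root.}
By~\eqref{eq:roots}, $\Im W_1\ge-\Im W_0>0$, while $\Im W<0$.
Hence
\begin{equation}
|Y|\ge\eta|\Im W|+\tfrac12\eta\Im(W_1-W_0).
\label{eq:Y}
\end{equation}
Let $a_0$, $a_-$, $a_+$ be the arguments of $z$, $z-E_-$, $z-E_+$.
Then $0<a_0\le a_-\le\pi/2\le a_+<\pi$.
The argument of $W_1-W_0$ is $(a_-+a_+)/2-a_0$, which lies between $(a_+-a_0)/2\ge\frac12\arctan(E_+/\eta)$ and $3\pi/4$.
For $\eta\le2E_+$, \eqref{eq:Y} therefore gives $|Y|\ge c\delta$.

For $\eta\ge2E_+\ge8n$, each of $|W|$, $|W_0|$, and $|\ell'/z|$ is at most $1/8$.
So $|Y|\ge5\eta/8$ and $\delta\le11\eta/8$ by~\eqref{eq:roots}.
Since $|X-Y|=\delta$, in both cases we obtain
\begin{equation}
|Y|\asymp\delta+|X| .
\label{eq:separation}
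\end{equation}

\emph{The loop equation.}
The joint density of the eigenvalues is proportional to $\prod_{i<j}|E_i-E_j|\prod_jE_j^{\ell'/2}\ee^{-E_j/2}$~\cite[Section~3.2]{muirhead1982}.
Integrating by parts along the vector field with components $E_j/(z-E_j)$ gives
\[
\E\Big[\Phi\Big(P(W)+z\sum_j\frac1{(z-E_j)^2}\Big)\Big]+2\,\E\sum_j\frac{E_j}{z-E_j}\frac{\partial\Phi}{\partial E_j}=0
\]
for smooth $\Phi$ that are bounded together with their first derivatives.
Take $\Phi=\overline{P(W)}$, and note that
\[
P'(W)=\frac{z(X+Y)}\eta,\qquad
\Big|\frac{E_j}{z-E_j}\Big|\le\frac{|z|}\eta,\qquad
\sum_j\frac1{|z-E_j|^2}=\frac{|\Im W|}\eta\le\frac{|Y|}{\eta^2},
\]
where the last inequality is from~\eqref{eq:Y}.
After dividing by $|z|^2/\eta^4$, we get
\[
\E|X|^2|Y|^2\le\E|X||Y|^2+2\,\E|X+Y||Y| .
\]
By~\eqref{eq:separation} and $|X|\le(1+|X|^2)/2$, it follows that $\E[|X|^2(\delta+|X|)^2]\le C\,\E(\delta+|X|)^2$.
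The two factors on the left are increasing functions of $|X|$, so they are nonnegatively correlated.
Hence $\E|X|^2\le C$, and in particular
\begin{equation}
\E|W-W_0|\le C/\eta\qquad\mbox{for all }\eta>0 .
\label{eq:local-law}
\end{equation}

\emph{The counting function.}
Almost surely,
\[
\cN(E)-\cN_0(E)=\frac1\pi\int_0^\infty\Re(W-W_0)\dd\eta .
\]
By~\eqref{eq:local-law}, the range $n^{-4}\le\eta\le n^2$ contributes $O(\log n)$ in mean absolute value.
The range $\eta\ge n^2$ contributes $O(1)$, since $|\Re W|\le\sum_j|E-E_j|/\eta^2$, $\E\sum_jE_j=mn$, and the same bounds apply to $W_0$.
For the remaining range,
\[
\int_0^{n^{-4}}|\Re W|\dd\eta\le\sum_j\arctan\frac{n^{-4}}{|E-E_j|}
\le1+2\,\#\{j\mid|E_j-E|\le n^{-3}\}\le1+4n^{-3}\big|\Im W(E+\ii n^{-3})\big|,
\]
and likewise for $W_0$.
The density of $\cN_0$ is at most $\sqrt{E_+/E_-}\le Cn$, so $|\Im W_0|\le Cn$.
By~\eqref{eq:local-law}, the last expression therefore has mean $O(1)$, which completes the proof.
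\end{proof}

\end{document}
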